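# Excited Coherent Modes Created Faster than the Rabi Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The excitation of coherent modes by a weak modulating potential is studied for the full three-dimensional Gross–Pitaevskii equation in a periodic box. For almost every box and any repulsive interaction, a modulation of small amplitude $M$ is proved to create any plane-wave mode, with arbitrary accuracy, in a time of order $M^{-4/5}\ln(1/M)$. An ideal gas, and any two-mode scheme, need a time of at least $\pi/2M$. The interaction thus amplifies the field, and no critical amplitude exists. Arbitrary smooth mixtures of modes can be created in any box, in any time exceeding $\sqrt2\,\pi/M$, when $M$ bounds the root-mean-square field.

## 1 Introduction

A dilute Bose gas, cooled far below the condensation temperature, is described by one wave function obeying the Gross–Pitaevskii equation. The stationary solutions of this equation are the coherent modes of the gas. In equilibrium only the lowest mode is occupied.

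Yukalov, Yukalova, and Bagnato [1,2] proposed to populate other modes by modulating the trap at a transition frequency. Within a two-mode approximation they obtained mixtures and pure excited modes. They also found a critical line, on which the transition amplitude and the detuning add up to about half the interaction amplitude. The interaction is an obstacle here, since a weak monochromatic field leaves the modes locked [3]. A time-dependent detuning removes the locking, but the optimal two-mode time is then just that of noninteracting atoms [4,5]. For a field of amplitude $M$, this Rabi time is of order $1/M$, in agreement with the Mandelstam–Tamm bound [6].

For the full equation, a few fixed field profiles can connect distant states in an arbitrarily short time [7–9], but the amplitudes used are not restricted. Nonlinearity is also known to raise the instantaneous speed of evolution [10] and to accelerate quantum search in lattice models [11]. We know of no earlier result in which a weak potential transfers a condensate between modes in a time $o(1/M)$.

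In this paper we prove that such a transfer is possible, and obtain a power-law gain over the Rabi time. The field prepares a small number of fast atoms and steers their collisions. Each fast atom is used many times and moves many condensate atoms into the excited mode.

The passage of population along a chain of four-wave resonances comes from Colliander et al. [12]; see [13,14] for later developments. The use of rational approximations to the aspect ratio comes from Giuliani and Guardia [15], and averaging in the Wiener algebra from Carles, Dumas, and Sparber [16]. The new elements are the reusable beams and a cancellation between their self-interaction and that of the condensate.

## 2 Population Dynamics

**The problem and the results.** Take a box with sides $L_x,L_y,L_z$ and periodic boundary conditions. In units $\hbar=2m_0=1$,

$$
i\partial_t\varphi=\left[-\nabla^2+g|\varphi|^2+V(\vec r,t)\right]\varphi,\qquad \langle|\varphi|^2\rangle=1,\tag{1}
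$$

where $\langle\cdot\rangle$ is the average over the box. The plane waves $e^{i\vec k\cdot\vec r}$ are exact coherent modes, with energies $k^2+g$, and $\varphi=1$ is the ground state. For these modes, $g$ is the interaction amplitude of Ref. [2]. The field $V$ is real, smooth in $\vec r$, and piecewise smooth in $t$.

Let $\|f\|$ be the sum of the moduli of the Fourier coefficients of $f$, so that $\max|f|\le\|f\|$. A state is *created with accuracy* $\varepsilon$ if, up to a constant phase factor, it lies within $\varepsilon$ of $\varphi(T)$ in this norm.

We call a number *admissible* if it is irrational and its continued fraction has unbounded partial quotients. Almost all numbers are admissible [17].

**Theorem 1.** *There are absolute constants $c_*,C>0$ with the following property. Let $0<M\le c_*g$ and $\varepsilon>0$. The states listed below can be created from the ground state with accuracy $\varepsilon$, by a field with $|V(\vec r,t)|\le M$, in a time*

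$$
T\le C\,g^{-1/5}M^{-4/5}\ln(g/M).\tag{2}
$$

*(a) If $L_x/L_y$ is admissible, the mixtures $\sqrt{1-n}+\sqrt n\,e^{i(pz+\beta)}$, with any $n\in[0,1]$, any phase $\beta$, and any allowed wave number satisfying $p^2\ge K_*g$. Here $K_*$ depends only on $M/g$, $n$, and $\varepsilon$.*

*(b) If all three ratios of the sides are admissible, every mode $e^{i\vec k\cdot\vec r}$, with no restriction on $k^2/g$.*

The condition in (a) says that the interaction is small compared with the transition frequency, which is the regime of the two-mode theory. General mixtures are covered by a slower procedure.

**Theorem 2.** *Take any box, any $g\ge0$, $M>0$, $\varepsilon>0$, and $T>\sqrt2\,\pi/M$. Every smooth normalized state can be created from every other, with accuracy $\varepsilon$ and in time $T$, by a field with $\langle V^2\rangle\le M^2$ at all times.*

For comparison, let $g=0$ and $c_0=\langle\varphi\rangle$. Then $i\dot c_0=\langle V\rangle c_0+\langle V(\varphi-c_0)\rangle$, so either bound on the field gives

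$$
\Big|\frac{d|c_0|}{dt}\Big|\le M\sqrt{1-|c_0|^2}.
$$

Emptying the ground state therefore requires $MT\ge\pi/2$. The same holds in the two-mode approximation for any $g$, because its nonlinear terms only rotate phases. By contrast, Eq. (2) gives $MT\to0$ as $M\to0$.

**Averaging.** Both proofs use the following standard fact [16].

**Lemma 1.** *Fix $T$ and a sequence of pairs $(\Phi,V)$ on $[0,T]$ with bounded norms, $\Phi$ being continuous in time. Put $R=i\partial_t\Phi+\nabla^2\Phi-g|\Phi|^2\Phi-V\Phi$, and suppose that*

$$
\sup_{t\le T}\Big\|\int_0^te^{-it'\nabla^2}R(t')\,dt'\Big\|\to0.\tag{3}
$$

*Then solutions of Eq. (1) with $\|\varphi(0)-\Phi(0)\|\to0$ eventually exist on $[0,T]$, and $\sup_t\|\varphi-\Phi\|\to0$.*

*Proof.* The norm is submultiplicative and is preserved by $e^{it\nabla^2}$. Hence solutions exist as long as it stays bounded. While $\|\varphi-\Phi\|\le1$, the Duhamel formula gives $\|\varphi-\Phi\|(t)\le o(1)+C\int_0^t\|\varphi-\Phi\|\,dt'$. Gronwall's inequality finishes the proof. ∎

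For a term $b(t)e^{i(\vec k\cdot\vec r-\omega t)}$, we call $k^2-\omega$ the *mismatch*. By the Riemann–Lebesgue lemma, the term satisfies (3) if $b$ is a fixed integrable function and the mismatch tends to infinity in modulus.

**The resonant waves.** To prove Theorem 1, rescale length and time so that $g=1$. Fix a large integer $N$ and put $\mu=1/(N+2)$. Real detunings $\delta_1,\dots,\delta_{N+2}$, depending only on $N$, will be chosen in Eq. (20). Define

$$
e_l=e^{i(lpz-l^2p^2t)},\qquad X_m^\pm=\sqrt2\cos(\kappa_{my}y)\,e^{i(\pm\kappa_{mx}x-\omega_mt)},
$$

$$
\omega_m-\omega_{m+1}=(m+1)p^2 .\tag{4}
$$

The three waves $X_m^+$, $X_m^+e_1$, $X_m^-e_{-m}$ form *beam* $m$. The transfer proceeds in steps. Step $m$ uses only beams $m$ and $m+1$, whose amplitudes and detunings we then label by $\nu=1,2$:

$$
\begin{aligned}
\Phi=e^{-2it}\big[c_0+c_1e_1&+X_m^+(u_1+v_1e_1)+w_1X_m^-e_{-m}\\
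&+X_{m+1}^+(u_2+v_2e_1)+w_2X_{m+1}^-e_{-m-1}\big].
\end{aligned}\tag{5}
$$

We write $a\in\mathbb C^8$ for the vector of amplitudes and $f_j$ for the eight orthonormal waves.

The mechanism is as follows. The collision $c_0+v\to c_1+u$ excites one condensate atom. The collision $u_1+w_1\to v_2+w_2$ then restores the $v$ atom in the next beam, at the expense of transverse kinetic energy.

**Lemma 2.** *Let $L_x/L_y$ be admissible and let $p$ be large. For any $\epsilon,\Lambda>0$, one can choose $\omega_1$ and allowed transverse wave vectors $\vec\kappa_m$ such that $\big|\,|\vec\kappa_m|^2-\omega_m-\delta_m\big|<\epsilon$ and the following holds. For $K_1,K_2,K_3$ in the set consisting of $0$ and all $(\pm\kappa_{mx},\pm\kappa_{my})$,*

$$
|(K_1-K_2)\cdot(K_3-K_2)|>\Lambda,
$$

*unless (i) $K_2$ equals $K_1$ or $K_3$, or (ii) $K_1=-K_3$ and all three vectors are nonzero.*

*Proof.* Put $\lambda=L_x/L_y$. Along a subsequence of the convergents $A/B$ of $\lambda$, the nonzero numbers $\lambda^2B^2-A^2$ tend to zero and have one sign.

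For large $p$, the numbers $E_m=\omega_m-\omega_1+\delta_m$ are distinct. Fix $\tau$ of that sign with $|\tau|>4\max|E_m|$. Rational points are dense on the unit circle. So there are distinct angles $\vartheta_m\in(0,\pi/4)$, with rational sines and cosines, such that

$$
|\tau(\sin^2\vartheta_m-\tfrac14)-E_m|<\epsilon/2 .
$$

Replace $(A,B)$ by integer multiples, divisible by the common denominator of these sines and cosines, for which $(2\pi/L_x)^2(\lambda^2B^2-A^2)\to\tau$. This is possible because the original values tend to zero. Then

$$
\vec\kappa_m=\frac{2\pi}{L_x}\,(A\cos\vartheta_m,\ \lambda B\sin\vartheta_m)
$$

are allowed wave vectors, and $\omega_1=(2\pi A/L_x)^2+\tau/4$ gives the first assertion for large $A$.

After division by $2\pi A/L_x$, the set converges to the origin together with the points $(\pm\cos\vartheta_m,\pm\sin\vartheta_m)$. No two of these unit vectors are orthogonal. A right triangle in the limiting set must therefore be inscribed in the unit circle, with a diameter as its hypotenuse. Outside cases (i) and (ii), the scalar product thus grows as $A^2$. ∎

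We now let $p\to\infty$ at fixed $N$, with $\epsilon\to0$ and $\Lambda/p^2\to\infty$. Consider a product of three plane waves from Eq. (5), the second one conjugated, with transverse vectors $K_i$ and longitudinal indices $l_i$. It has transverse vector $K_1-K_2+K_3$, index $l_1-l_2+l_3$, and mismatch

$$
2(K_1-K_2)\cdot(K_3-K_2)+2p^2(l_1-l_2)(l_3-l_2)+O(1).
$$

The mismatch can stay bounded only in cases (i) and (ii).

*Case (i).* Say $K_1=K_2$. We need $l_1=l_2$ or $l_3=l_2$. If $l_1=l_2$, the product is the third wave itself. Otherwise $\{l_1,l_2\}=\{0,1\}$, and the product is the third wave with the indices $0$ and $1$ interchanged.

*Case (ii).* The outer waves belong to one beam. We may take $l_1\in\{0,1\}$, the third wave being of type $w$. The product has transverse vector $-K_2$. The first term of the mismatch is $2(\omega_{\rm middle}-\omega_{\rm outer})+O(1)$, so Eq. (4) leaves three possibilities.

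- If the middle wave is in the same beam, then $l_2=l_1$ or $l_2=l_3$. The product is again a wave of that beam.
- If the outer waves are in beam $m$ and the middle one is in beam $m+1$, we need $(l_1-l_2)(-m-l_2)=m+1$ with $l_2\in\{0,1,-m-1\}$. The solutions are $l_1=0$ with $l_2=1$ or $-m-1$. They produce the waves $w_2$ and $v_2$.
- In the opposite arrangement, we need $(l_1-l_2)(-m-1-l_2)=-m-1$ with $l_2\in\{0,1,-m\}$. The solutions are $l_1=1$ with $l_2=0$ or $-m$. They produce the waves $w_1$ and $u_1$.

In every case the frequency is exactly that of the wave produced. Since all $f_j$ are even in $y$, the resonant part of any product $f_i\bar f_jf_k$ is a combination of the same eight waves.

**The evolution equations.** Take the field in the form

$$
V=\sum_{i,j}F_{ij}(t)f_i\bar f_j,\qquad F=F^\dagger .\tag{6}
$$

It is real, and $|V|\le C|F|$. The resonant part of multiplication by $V$ is a Hermitian $8\times8$ matrix $\mathsf V_F$. The dependence of this matrix on $F$ is the same for all $m$ and $p$.

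By the classification above, $\Phi$ satisfies (3) whenever $|a|=1$ and

$$
i\dot a=\frac{\partial H}{\partial\bar a}+\mathsf V_Fa .\tag{7}
$$

Here $H$ is the resonant part of $\frac12\langle|\Phi|^4\rangle$, plus the detuning terms, minus $|a|^4$. The last term accounts for the factor $e^{-2it}$.

Put $s_\nu=\bar u_\nu v_\nu$, $s=s_1+s_2$, and $P_\nu=|u_\nu|^2+|v_\nu|^2+|w_\nu|^2$. Using $\langle|X_m^\pm|^4\rangle=3/2$ and $\langle|X_m^\pm|^2|X_{m+1}^\pm|^2\rangle=1$, we obtain

$$
\begin{aligned}
H={}&-\tfrac12\big(|c_0|^4+|c_1|^4\big)+4\,{\rm Re}\big(c_0\bar c_1s+s_1\bar s_2+u_1w_1\bar v_2\bar w_2\big)\\
&+\sum_\nu\Big[\delta_\nu P_\nu+\tfrac12P_\nu^2-\tfrac34\big(|u_\nu|^4+|v_\nu|^4+|w_\nu|^4\big)\Big].
\end{aligned}\tag{8}
$$

**An almost free solution.** We construct a path whose residual $\rho=i\dot a-\partial H/\partial\bar a$ is $O(\mu^{5/2})$. In this construction, all implied constants are absolute.

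Let $n_0,n_1,\mu_1,\mu_2$ be nonnegative, with $\mu_+=\mu_1+\mu_2\le\mu$ and $n_0+n_1+2\mu_+=1$. Define $D>0$ and a mixing angle $\zeta\in[0,\pi/2]$ by

$$
D\cos2\zeta=n_0-n_1,\qquad D\sin2\zeta=4\sqrt{n_0n_1}.
$$

Then $1/2\le D\le2$, and $\zeta$ is a smooth function of $\sqrt{n_0},\sqrt{n_1}$. Put

$$
\sigma=\sin\zeta\cos\zeta=\frac{2\sqrt{n_0n_1}}{D},\qquad \xi=(-\sin\zeta,\cos\zeta),\qquad \xi^\perp=(\cos\zeta,\sin\zeta).
$$

The path has the form

$$
\begin{gathered}
c_j=\sqrt{n_j}\,e^{-i\theta_j},\qquad w_\nu=\sqrt{\mu_\nu}\,e^{-i\gamma_\nu'},\\
(u_\nu e^{i\theta_0},\,v_\nu e^{i\theta_1})=\sqrt{\mu_\nu}\,e^{-i\gamma_\nu}(\xi+\eta_\nu\xi^\perp).
\end{gathered}\tag{9}
$$

The phase $\gamma_2'$ is fixed by the conditions

$$
\theta\equiv\theta_0-\theta_1+\gamma_1-\gamma_2+\gamma_1'-\gamma_2',\qquad \cos\theta=\frac\sigma4,\qquad\sin\theta>0 .\tag{10}
$$

The corrections $\eta_\nu=O(\mu)$ are

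$$
\begin{aligned}
D\eta_1&=-\sigma\big(\tfrac52\mu_1+2\mu_2\big)\cos2\zeta-2\mu_2e^{i\theta}\cos^2\zeta,\\
D\eta_2&=-\sigma\big(\tfrac52\mu_2+2\mu_1\big)\cos2\zeta+2\mu_1e^{-i\theta}\sin^2\zeta .
\end{aligned}\tag{11}
$$

In step $m$, where $1\le m\le N$, the populations are

$$
\mu_1=\mu\cos^2\chi,\quad\mu_2=\mu\sin^2\chi,\quad n_0=(N-m)\mu+\mu_1,\quad n_1=(m-1)\mu+\mu_2 .
$$

The angle $\chi$ runs from $0$ to $\pi/2$ according to

$$
\dot\chi=\mu\sigma\sin\theta\sin2\chi+\mu^2 .\tag{12}
$$

Thus $\dot\mu_2=4\sigma\mu_1\mu_2\sin\theta+\mu^3\sin2\chi$. Since $n_0\ge\mu_1$ and $n_1\ge\mu_2$, we have, up to errors $O(\mu^{5/2})$,

$$
\begin{aligned}
\frac{d\sqrt{n_0}}{dt}&=-\frac{4\sqrt{n_1}}{D}\mu_1\mu_2\sin\theta,&\quad\frac{d\sqrt{n_1}}{dt}&=\frac{4\sqrt{n_0}}{D}\mu_1\mu_2\sin\theta,\\
\frac{d\sqrt{\mu_1}}{dt}&=-2\sigma\mu_2\sqrt{\mu_1}\sin\theta,&\frac{d\sqrt{\mu_2}}{dt}&=2\sigma\mu_1\sqrt{\mu_2}\sin\theta .
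\end{aligned}\tag{13}
$$

In particular, $\dot\zeta$, $\dot\theta$, and $\dot\eta_\nu$ are $O(\mu^2)$. We now check the equations with $F=0$ in turn.

*The condensate.* Its equations are $i\dot c_0=-n_0c_0+2c_1\bar s$ and $i\dot c_1=-n_1c_1+2c_0s$. Equations (9) and (11) give

$$
\begin{aligned}
e^{i(\theta_1-\theta_0)}s&=\sum_\nu\mu_\nu\big(-\sigma+\bar\eta_\nu\cos^2\zeta-\eta_\nu\sin^2\zeta+\sigma|\eta_\nu|^2\big)\\
&=\sigma Z+\frac{2i}{D}\mu_1\mu_2\sin\theta .
\end{aligned}
$$

Here $Z=-\mu_++O(\mu^2)$ is real and smooth, because ${\rm Re}\,\eta_\nu$ contains the factor $\sigma$. After the phase factors are removed, the imaginary parts of the two equations are the first line of (13). The real parts hold exactly if we define

$$
\dot\theta_0=-n_0+\frac{4n_1Z}{D},\qquad\dot\theta_1=-n_1+\frac{4n_0Z}{D}.\tag{14}
$$

*The beams.* Let $\nu'=3-\nu$, and let the upper sign refer to $\nu=1$. The equations for $(u_\nu,v_\nu)$ and for $w_\nu$ read

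$$
\Big(i\frac d{dt}+\dot\gamma_\nu\Big)\big[\sqrt{\mu_\nu}(\xi+\eta_\nu\xi^\perp)\big]=\sqrt{\mu_\nu}\big[(\delta_\nu+\mathsf B)(\xi+\eta_\nu\xi^\perp)+q_\nu+O(\mu^2)\big],\tag{15}
$$

$$
\Big(i\frac d{dt}+\dot\gamma_\nu'\Big)\sqrt{\mu_\nu}=\sqrt{\mu_\nu}\big[\delta_\nu+\tfrac12\mu_\nu-2\sigma\mu_{\nu'}e^{\pm i\theta}+O(\mu^2)\big].\tag{16}
$$

The matrix $\mathsf B$ and the cubic terms $q_\nu$ are

$$
\mathsf B=\begin{pmatrix}-\dot\theta_0&2\sqrt{n_0n_1}\\2\sqrt{n_0n_1}&-\dot\theta_1\end{pmatrix},
$$

$$
q_\nu=2\mu_\nu\xi-\tfrac32\mu_\nu(-\sin^3\zeta,\cos^3\zeta)-2\sigma\mu_{\nu'}(\cos\zeta,-\sin\zeta)+h_\nu,
$$

with $h_1=(2\mu_2e^{i\theta}\cos\zeta,\,0)$ and $h_2=(0,\,-2\mu_1e^{-i\theta}\sin\zeta)$. Projecting and using Eq. (14), we find

$$
\begin{aligned}
\xi^\perp\cdot\mathsf B\xi^\perp-\xi\cdot\mathsf B\xi&=D+O(\mu),\\
\xi^\perp\cdot\mathsf B\xi&=4\mu_+\sigma\cos2\zeta+O(\mu^2),\\
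\xi^\perp\cdot q_\nu&=-\sigma\big(\tfrac32\mu_\nu+2\mu_{\nu'}\big)\cos2\zeta+\xi^\perp\cdot h_\nu,\\
\xi\cdot q_\nu&=4\sigma^2\mu_++\big(\tfrac12-\sigma^2\big)\mu_\nu-2\sigma\mu_{\nu'}e^{\pm i\theta}.
\end{aligned}
$$

Up to $O(\mu^{5/2})$, the imaginary parts of Eq. (16) and of the $\xi$ component of Eq. (15) are the second line of (13). Their real parts hold, to the same accuracy, if

$$
\dot\gamma_\nu=\delta_\nu+\xi\cdot\mathsf B\xi+4\sigma^2\mu_++\big(\tfrac12-\sigma^2\big)\mu_\nu-2\sigma\mu_{\nu'}\cos\theta,\tag{17}
$$

$$
\dot\gamma_\nu'=\delta_\nu+\tfrac12\mu_\nu-2\sigma\mu_{\nu'}\cos\theta .\tag{18}
$$

We take these as the definitions of $\gamma_1,\gamma_2,\gamma_1'$. The $\xi^\perp$ component of Eq. (15) then reduces to

$$
\sqrt{\mu_\nu}\,\big[D\eta_\nu+\xi^\perp\cdot(\mathsf B\xi+q_\nu)\big]=O(\mu^{5/2}),
$$

which holds by Eq. (11).

*The relative phase.* It remains to show that $\gamma_2'$, already fixed by Eq. (10), obeys Eq. (18) up to $O(\mu^2)$. Since $\dot\theta=O(\mu^2)$, it suffices that the rate of $\theta$ computed from Eqs. (14), (17), and (18) be $O(\mu^2)$.

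The condensate contributes $-(n_0-n_1)+4\mu\cos2\zeta+O(\mu^2)$, where $n_0-n_1=(N+1-2m)\mu+\mu_1-\mu_2$. The beams contribute $2(\delta_m-\delta_{m+1})+(\mu_1-\mu_2)(1-\sigma^2+4\sigma\cos\theta)$. Up to $O(\mu^2)$, the sum is

$$
2(\delta_m-\delta_{m+1})-(N+1-2m)\mu+4\mu\cos2\zeta+(\mu_1-\mu_2)\,\sigma(4\cos\theta-\sigma).\tag{19}
$$

Note the cancellation of the two terms $\mp(\mu_1-\mu_2)$. The nonlinear frequency shift of the condensate, which causes mode locking, is compensated by that of the beams. This is the purpose of the factor $\cos(\kappa_{my}y)$.

The last term in (19) vanishes by Eq. (10). During one step, $\cos2\zeta=(n_0-n_1)/D$ differs by $O(\mu)$ from its initial value $\cos2\zeta_m$. So (19) is $O(\mu^2)$ if we choose

$$
2(\delta_m-\delta_{m+1})=(N+1-2m)\mu-4\mu\cos2\zeta_m,\qquad1\le m\le N,\tag{20}
$$

with $\delta_1=0$ and $\delta_{N+2}=\delta_{N+1}$. This proves that $\rho=O(\mu^{5/2})$ in every step.

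At the end of a step, beam $m$ is empty, and $\eta_2$ equals the initial $\eta_1$ of the next step. The initial phases of the populated waves can be prescribed freely, and those of the empty beam can be chosen to satisfy Eq. (10). Hence the steps join continuously.

*Loading and unloading.* Put $\mu_2=0$, so that Eq. (10) plays no role and the right-hand sides of (13) vanish. The same verification then applies if the point $(\sqrt{n_0},\sqrt{n_1},\sqrt{2\mu_1})$ moves on the unit sphere with speed $\mu^{5/2}$.

We first move it from $(1,0,0)$ to the start of step 1. We then perform $\lfloor nN\rfloor$ steps, after which $|n_1-n|\le3\mu$. Finally we move it to $(\sqrt{1-n},\sqrt n,0)$. Each of the two motions covers a distance $O(\sqrt\mu)$ and lasts $O(\mu^{-2})$.

Along the whole path, $|a|^2=1+\sum_\nu\mu_\nu|\eta_\nu|^2=1+O(\mu^3)$, with derivative $O(\mu^4)$. We divide $a$ by $|a|$, which preserves the bound on $\rho$.

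*The duration.* By Eq. (12), the first and the last steps each take at most $\pi/2\mu^2$. For $1<m<N$ we have $\sigma\ge\mu\sqrt{(m-1)(N-m)}$, while $\sin\theta>1/2$. Integrating Eq. (12) and summing gives

$$
T\le\frac{C}{\mu^2}+\frac{C\ln N}{\mu^2}\sum_{m=2}^{N-1}\frac1{\sqrt{(m-1)(N-m)}}\le\frac{C'}{\mu^2}\ln\frac1\mu .\tag{21}
$$

**The modulating field.** We must supply the residual $\rho$ by a real potential. Since $|a|=1$ and $H$ is invariant under a common phase rotation, $\rho$ lies in the real hyperplane ${\rm Im}(\bar a\cdot\rho)=0$.

Let $J$ be the diagonal matrix equal to $1$ on $c_1,v_1,v_2$, to $-1$ on $w_2$, and to $0$ elsewhere. Every resonant process listed above conserves $J$. Consider the real-linear map

$$
\mathcal L_a(F,b)=\mathsf V_Fa+bJa,\qquad b\in\mathbb R .
$$

Its range lies in the same hyperplane. We claim that it fills the hyperplane when $|a|=1$ and both beams are empty.

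The fields $F_0+F_1e_1+\bar F_1\bar e_1$, together with $bJ$, act on $(c_0,c_1)$ as an arbitrary Hermitian matrix. This gives all condensate directions within the hyperplane.

For the beam directions, let $f$ be any combination of the six beam waves. The field $f+\bar f$ produces $c_0f+c_1f'$, where $f'$ has the $u$ components of $f$ in its $v$ positions and zeros elsewhere. This map is triangular and is invertible if $c_0\ne0$. If $c_0=0$, the field $f\bar e_1+\bar fe_1$ produces $c_1f$. The claim follows.

So $\mathcal L_a$ has constant rank near a fixed compact set, and its pseudoinverse is smooth and bounded there. Our path stays within $O(\sqrt\mu)$ of that set. For large $N$ we can therefore write $\rho=\mathsf V_Fa+bJa$, with $F$ and $b$ piecewise smooth and $|F|\le C\mu^{5/2}$.

To remove $b$, put $U=\exp(iJ\int b\,dt)$, integrating from the start of the current stage. Because $J$ is conserved, $Ua$ solves Eq. (7) exactly, with the field $UFU^\dagger$. The rotation only shifts phases in Eq. (9), and we start the next stage from the shifted phases. We have obtained an exact solution of Eq. (7), leading from the ground state to the populations $1-n$ and $n$, with

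$$
|V|\le C_1\mu^{5/2}.\tag{22}
$$

**Completion of the proof of Theorem 1.** Take the least $N$ with $C_1\mu^{5/2}\le M$. For small $c_*$, this $N$ is large enough for the construction, and $\mu$ is of order $M^{2/5}$. After $g$ is restored, Eq. (21) becomes Eq. (2).

The functions $a(t)$ and $F(t)$ and the time $T$ do not depend on $p$ or on the box. Lemma 1 thus applies along any sequence with $p\to\infty$, and gives accuracy $\varepsilon$ once $p^2\ge K_*$. A translation of the field along $z$ sets the phase $\beta$. This proves (a).

For (b), use the Galilean symmetry

$$
\varphi\mapsto e^{i(\vec k'\cdot\vec r-k'^2t)}\varphi(\vec r-2\vec k't,t),
$$

with an allowed wave vector $\vec k'$ and the field translated accordingly. It preserves our norm and the bound on $V$. Together with reflections, it shows that the case $n=1$ changes the wave vector of any mode by any large allowed amount along any axis.

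We change the $z$ component first by $p$ and then by $k_z-p$, and do the same for $x$ and $y$. Lemma 1 applies to the concatenation of these six transfers as $p\to\infty$. The total time is six times that in (a). ∎

**Arbitrary mixtures.** To prove Theorem 2, we drain the initial state $\varphi_a$ into a single fast mode and then reverse the procedure. Put $\Omega=\pi/T$, so that $\sqrt2\,\Omega<M$. On $[0,T/2]$, write $\mathsf c=\cos\Omega t$ and $\mathsf s=\sin\Omega t$.

For small $\epsilon$, choose a nonincreasing step function $g_*(t)\ge0$, equal to $g$ near $t=0$, such that $d=g_*-g\mathsf c^2$ satisfies $|d|\le\epsilon\mathsf s$. Let $\psi$ solve

$$
i\partial_t\psi=\big(-\nabla^2+g_*|\psi|^2+2g\mathsf s^2\big)\psi,\qquad\psi(0)=\varphi_a .
$$

The defocusing cubic equation on a compact three-dimensional manifold has a global solution in $H^r$ for any data in $H^r$, $r\ge1$ [18]. We apply this on each interval where $g_*$ is constant, removing the last term by a phase factor. Hence $\psi$ exists and is smooth in space.

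The energy $\langle|\nabla\psi|^2+\frac12g_*|\psi|^4\rangle$ does not increase. By the Sobolev inequality, $\langle|\psi|^6\rangle\le Q^2$ with $Q$ independent of $\epsilon$.

Let $E=e^{i(\vec k\cdot\vec r-k^2t)}$, where $\vec k$ has integer indices $(P,P^2,P^3)$ and $P\to\infty$. Define

$$
\Phi=\mathsf c\,\psi+\mathsf s\,e^{-i\vartheta}E,\qquad V=2\,{\rm Re}\big(\bar Ge^{-i\vartheta}E\big),
$$

$$
G=-i\Omega\psi+\frac{\mathsf c\,d}{\mathsf s}|\psi|^2\psi,\qquad \dot\vartheta=g\mathsf s^2+2g\mathsf c^2+\frac{\mathsf c^2d}{\mathsf s^2}\langle|\psi|^4\rangle .
$$

These functions are bounded, since $d=g\mathsf s^2$ near $t=0$. They satisfy

$$
i\partial_t(\mathsf c\psi)=\big(-\nabla^2+g\mathsf c^2|\psi|^2+2g\mathsf s^2\big)\mathsf c\psi+\mathsf sG,
$$

$$
i\Omega\mathsf c+\dot\vartheta\,\mathsf s=\big(g\mathsf s^2+2g\mathsf c^2\big)\mathsf s+\mathsf c\langle\bar G\psi\rangle .
$$

The first identity cancels the terms of $R$ that do not contain $E$. The second cancels the spatial mean of the coefficient of $E$.

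What remains are terms $b_l(\vec r,t)E^l$, $l=-1,1,2$, whose coefficients are smooth in space and independent of $P$, with $\langle b_1\rangle=0$. Their Fourier component $\vec q$ has mismatch $(l^2-l)k^2+2l\vec k\cdot\vec q+q^2$. This diverges in every case, because for $\vec q\ne0$ the product $\vec k\cdot\vec q$ is a nonconstant polynomial in $P$. Dominated convergence in the sum over $\vec q$ gives (3).

Uniformly in time,

$$
\langle V^2\rangle=2\langle|G|^2\rangle+o(1)\le2(\Omega+\epsilon Q)^2+o(1),
$$

which is less than $M^2$ for small $\epsilon$ and large $P$. At $t=T/2$, the function $\Phi$ is the pure mode $e^{i\vec k\cdot\vec r}$ up to a phase.

Now apply the same construction to the complex conjugate of the target state, with $-\vec k$ in place of $\vec k$. Conjugation and time reversal turn it into a path from $e^{i\vec k\cdot\vec r}$ to the target, and they preserve (3). Lemma 1, applied to the joined path, completes the proof. ∎

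## 3 Conclusion

We have shown, for the full Gross–Pitaevskii equation, that an arbitrarily weak modulation creates pure excited modes and mixtures in arbitrary proportions. The critical amplitude of the two-mode theory is a property of monochromatic driving. With a suitably structured field, the interaction shortens the transfer to a pure mode from the Rabi time $1/M$ to at most a constant times $g^{-1/5}M^{-4/5}\ln(g/M)$. This bound does not depend on the mode, the size of the box, or the accuracy. The gain comes from a fraction of order $(M/g)^{2/5}$ of fast atoms, each of which excites of order $(g/M)^{2/5}$ others.

The results have definite limits. They concern the mean-field equation in a homogeneous periodic trap, and Theorem 1 does not cover the cubic box. The field is weak, but its wave numbers and frequencies are large, and we have not estimated them. The accuracy refers to the wave function and not to its kinetic energy. We do not claim that the exponent $4/5$ is optimal. Finding the optimal exponent, and obtaining a similar gain for general mixtures or in harmonic traps, remain open problems.
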